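\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\D}{\mathscr{D}}

\begin{document}
\title{The determinant is the only conformal invariant of a surface with boundary determined by its Steklov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The DN map $\Lambda$ of an oriented surface with connected boundary $\Gamma$ determines its conformal class and the period matrix of its double. We find all conformal invariants that are determined by the eigenvalues of $\Lambda$ alone. They are exactly the functions of $\det_\zeta\Lambda/|\Gamma|$, which is the determinant of a matrix of periods. No regularity of the invariant is assumed, and there is no restriction on the genus or the moduli. The proof rests on a local theorem: every conformal class contains a dense set of smooth metrics whose entire spectrum can be reproduced on all nearby surfaces with the same determinant.
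\end{abstract}

\noindent{\bf Keywords:} Dirichlet-to-Neumann map, Steklov spectrum, period matrix, determinant, moduli space.

\section{Introduction}
\paragraph{Spectral version of the EIT problem.} In this paper, a surface $(M,g)$ is a smooth compact connected oriented two-dimensional Riemannian manifold whose boundary $\Gamma$ is a single circle. Its Dirichlet-to-Neumann (DN) map $\Lambda$ takes a function on $\Gamma$ to the normal derivative of its harmonic extension. The eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ of $\Lambda$ form the {\it Steklov spectrum}.

The operator $\Lambda$ determines the conformal class of $M$ \cite{LU,B}, and Korikov \cite{K} showed how to compute from it the $b$-period matrix of the double of $M$. His algorithm passes through the following matrix. Let $l_1,\dots,l_{2\mathfrak g}$ be a canonical homology basis of $M$. Let $\upsilon_i$ be the harmonic 1-forms that vanish along $\Gamma$ and satisfy $\int_{l_j}\upsilon_i=\delta_{ij}$. The {\it auxiliary period matrix} is $\mathfrak B_{ij}=\int_{l_i}\star\upsilon_j$. It determines the $b$-period matrix of the double, and so it encodes the $6\mathfrak g-3$ moduli of $M$.

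We ask how much of this information survives if only the eigenvalues of $\Lambda$ are given. One has $\lambda_j=2\pi\lceil j/2\rceil/|\Gamma|+O(j^{-\infty})$ \cite{GPPS}, so the asymptotics give the length of $\Gamma$ and say nothing about the interior. The whole sequence also gives the number
$$\D(M):=\frac{\det_\zeta\Lambda}{|\Gamma|}=\prod_{j\ge1}\frac{|\Gamma|\lambda_j}{2\pi\lceil j/2\rceil}.$$
This number equals $1$ for a disk \cite{EW} and is a conformal invariant in general \cite{GG}. Korikov and Kokotov \cite{KK} proved that $\D(M)=\det\mathfrak B$. By \cite[Lemma 5 c)]{K}, this can be written as a Gram determinant,
\begin{equation}\label{gram}
\D(M)=\det\mathfrak B=\det\big((\upsilon_i,\upsilon_j)_{L_2(M)}\big).
\end{equation}

\paragraph{Main result.} We prove that the spectrum determines no other function of the moduli. Call two surfaces {\it linked} if they have the same Steklov spectrum, with multiplicities, after suitable smooth conformal changes of their metrics.

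\begin{theorem}\label{global}
Two surfaces $M,M'$ satisfy $\D(M)=\D(M')$ if and only if there is a finite chain $M=M_0,M_1,\dots,M_n=M'$ in which consecutive surfaces are linked. If $M$ and $M'$ have the same genus, then the chain can be chosen in this genus.

Consequently, a conformal invariant, defined either on all surfaces or on those of a given genus, is determined by the Steklov spectrum if and only if it is a function of $\det\mathfrak B$.
\end{theorem}

The second assertion follows at once from the first, and the first is deduced from a local result. Fix an interior point $o\in M$, and let $B_\varepsilon$ be the disk of radius $\varepsilon$ about $o$. We say that $M'$ is {\it $\varepsilon$-close} to $M$ if there is a smooth $(1+\varepsilon)$-quasiconformal embedding of $M\setminus B_\varepsilon$ into $M'$ that maps $\Gamma$ onto $\partial M'$. This allows any small change of the moduli, as well as any number of new handles inside $B_\varepsilon$.

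\begin{theorem}\label{local}
Let $(M,g)$ be any surface. Every $C^\infty$-neighborhood of $g$ contains a metric $\tilde g$, conformal to $g$, with the following property for some $\varepsilon>0$. If $M'$ is $\varepsilon$-close to $M$ and $\D(M')=\D(M)$, then the conformal class of $M'$ contains a smooth metric with the same Steklov spectrum as $(M,\tilde g)$.
\end{theorem}

\paragraph{Comments.} 1) We shall see that $\D$ takes all values in $(1,\infty)$ in every positive genus. Thus, as far as conformal invariants are concerned, the spectrum tells whether the genus is zero and recovers exactly one of the $6\mathfrak g-3$ moduli.

2) The inverse Steklov problem is surveyed in \cite{GP,CGGS}. Particular isospectral pairs of surfaces were obtained by Sunada's method in \cite{GHW}. Hu, Shi and Tang \cite{HST} recently used this method to construct noncongruent isospectral convex plane domains. Such constructions need a common covering, whereas the surface in Theorem \ref{local} is arbitrary. That small handles change the DN map only slightly is known; see \cite{K,K2}.

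3) We show that, at suitable metrics, the differential of the map from boundary length elements to spectra has cokernel spanned by $d\log\D$. As in one-dimensional inverse spectral theory \cite{PT}, this is a question about linear relations among the squares of the eigenfunctions. The main new point is that the space of relations is finite-dimensional and, after subtracting the relation coming from $\D$, is invariant under multiplication by the eigenvalues. This forces it to be trivial. Our coordinates on the space of length elements are modeled on Bony's paraproduct \cite{Bony}.

4) We do not prove that two distant surfaces with equal determinants are linked in one step. This is not needed for the classification of invariants. Disconnected boundaries are not treated.

\section{Preliminaries}
\paragraph{Reparametrization of the DN map.} Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $e_n=e^{inx}$ and $[n]=1+|n|$. We write $f_n$ for the Fourier coefficients of $f$, $\langle f\rangle$ for its mean value, and $(f,h)=\langle f\bar h\rangle$. Put $\Lambda_0e_n=|n|e_n$. An operator $R$ with matrix $R_{ml}=(Re_l,e_m)$ is identified with the kernel $R(x,y)=\sum R_{ml}e^{imx-ily}$. Let $\mathscr R_\tau$ be the Banach space of real symmetric kernels that annihilate constants and satisfy $\sum|R_{ml}|e^{\tau(|m|+|l|)}<\infty$.

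Given a parameter $\theta\in\mathbb T$ on $\Gamma$, we represent the Dirichlet energy of harmonic extensions as $2\pi(\Lambda f,f)$ with $\Lambda=\Lambda_0+R$. For a diffeomorphism $\theta=\psi(x)$, define $\Lambda_\psi$ by $(\Lambda_\psi f,f)=(\Lambda(f\circ\psi^{-1}),f\circ\psi^{-1})$. This is the DN map of any conformal metric for which $x$ is the arc length. Since $\Lambda_0^{-1}$ has the kernel $-2\log|e^{ix}-e^{iy}|$, we have $\Lambda_\psi=\Lambda_0+R_\psi$, where
\begin{equation}\label{kernel}
R_\psi(x,y)=-2\,\partial_x\partial_y\log\frac{\sin\frac12(\psi(x)-\psi(y))}{\sin\frac12(x-y)}+\psi'(x)\psi'(y)R(\psi(x),\psi(y)).
\end{equation}

\paragraph{Eigenvalues and eigenfunctions.} Let $\varphi_j$ be real orthonormal eigenfunctions of $\Lambda_\psi$. Deleting the entries of $R_\psi$ with $\max(|m|,|l|)>k/2$ changes it by $O(k^{-\infty})$ and makes $e_{\pm k}$ span an isolated eigenspace. Hence, in every $C^p$ norm and uniformly for bounded sets of smooth kernels,
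\begin{equation}\label{pairs}
\lambda_{2k-1},\lambda_{2k}=k+O(k^{-\infty}),\qquad \sum_{j=2k-1,2k}\varphi_j(x)\varphi_j(y)=2\cos k(x-y)+O(k^{-\infty}).
\end{equation}
In particular, $\|\varphi_j\|_{C^p}=O(j^p)$, and $\D$ depends continuously on $R\in\mathscr R_\tau$. We describe the spectrum by the numbers
$$s_k=\log\frac{\lambda_{2k-1}\lambda_{2k}}{k^2},\qquad q_k=\log\frac{\lambda_{2k}}{\lambda_{2k-1}}\ge0.$$
Then $\sum_ks_k=\log\D$ does not depend on $\psi$. A variation $\dot\psi$ changes a simple eigenvalue according to
\begin{equation}\label{var}
(\log\lambda_j)^{\textstyle\cdot}=\langle V'\varphi_j^2\rangle,\qquad V=\dot\psi/\psi'.
\end{equation}
A multiple eigenvalue splits, to first order, according to the matrix $\langle V'\varphi_i\varphi_j\rangle$.

\paragraph{Collars.} A {\it collar of width $\tau$} is a conformal identification of a neighborhood of $\Gamma$ with an annulus $e^{-\tau'}<|\zeta|\le1$, where $\tau'>\tau$. Every surface has a collar of some width.

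\begin{lemma}\label{collar}
{\rm a)} In the parameter $\theta=\arg\zeta$, we have $|R_{ml}|\le2(1-e^{-2\tau})^{-1}|ml|^{1/2}e^{-\tau(|m|+|l|)}$.

{\rm b)} Suppose that $M_i$ is $\varepsilon_i$-close to $M$, where $\varepsilon_i\to0$, and that the collar of $M$ stays away from $o$. Then $R_i\to R$ in $\mathscr R_{\tau/2}$ for suitable collars of $M_i$. In particular, $\D(M_i)\to\D(M)$.
\end{lemma}
\begin{proof}
a) Let $\Lambda^{\rm in}$ represent the energy of the surface cut off by the circle $|\zeta|=e^{-\tau}$. On functions with zero mean, put $A=\Lambda_0^{-1/2}\Lambda^{\rm in}\Lambda_0^{-1/2}\ge0$, $Z=(I-A)(I+A)^{-1}$ and $E=e^{-\tau\Lambda_0}$. Up to a constant, a harmonic function on $M$ has the form $\sum|n|^{-1/2}(\alpha_n|\zeta|^{|n|}+\beta_n|\zeta|^{-|n|})e^{in\theta}$ in the collar. Matching the Cauchy data on the inner circle gives $\beta=EZE\alpha$. Therefore
$$R=-2\Lambda_0^{1/2}EZ(I+E^2Z)^{-1}E\Lambda_0^{1/2},\qquad\|Z\|\le1.$$

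b) Let $f_i$ be the embeddings. Uniformize the images of the collar by round annuli; their widths tend to $\tau'$. After rotations, the maps $f_i$ converge on the annulus to the identity, uniformly and in $H^1$, since their dilatations tend to $1$. Thus $h\circ f_i\to h$ in $H^{1/2}(\Gamma)$ for every smooth function $h$ of the angle.

Up to factors $1+\varepsilon_i$, the energy of the harmonic extension of $h$ into $M_i$ lies between two minima of the energy with boundary value $h\circ f_i$. The lower one is taken over functions on $M\setminus B_{\varepsilon_i}$, and the upper one over functions on $M$ that are constant on $B_{\varepsilon_i}$. A point has zero capacity, so both tend to $2\pi(\Lambda h,h)$. Hence $R_i\to R$ entrywise, and a) gives dominated convergence.
\end{proof}

\paragraph{A class of parametrizations.} Put
$$\Phi(t)=\log^{3/2}(t+3),\qquad w_N=e^{-\Phi(|N|)}.$$
The function $\Phi$ is increasing and concave. For each fixed $A>0$, the sequence $N^Aw_N$ eventually decreases to zero, and $w_{N/A}\le N^{o(1)}w_N$. For $|\nu|\le N/2$, the bound $\Phi'(N/2)=O(N^{-1}\log^{1/2}N)$ gives
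\begin{equation}\label{weights}
w_{N-\nu}\le C[\nu]w_N,\qquad |w_{N-\nu}/w_N-1|\le CN^{-1/2}[\nu]^2.
\end{equation}
The symbol $O_*(w_n^\alpha)$ denotes a quantity bounded by $Cn^Aw_n^\alpha$ for some constants $C,A$. For functions, such a bound is meant to hold in each fixed $C^p$ norm.

Let $\mathscr W$ be the space of sequences $z=(z_N)_{N\in\mathbb Z}$ with $z_0=0$ and $\|z\|=\sup|z_N|/w_N<\infty$. We identify $z$ with the function $\sum z_Ne_N$, so that $z$ is real if $z_{-N}=\bar z_N$. Set $L=1000$. For small $z$, define $\psi=\mathrm{id}+u$ by the equations
\begin{equation}\label{coord}
u_N=z_N+\sum_{|j|\le|N|/L}ij\,u_jz_{N-j}.
\end{equation}
By (\ref{weights}), the sum is a bounded bilinear map $P(u,z)$ on $\mathscr W$. Hence $z\mapsto u$ is a biholomorphism between neighborhoods of zero in $\mathscr W$, and it preserves reality. Each $u_N$ depends on finitely many coordinates of $z$.

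From now on $\|z\|\le3\delta$, where $\delta$ is small in terms of $\tau$, and $R$ ranges over a small ball in $\mathscr R_\tau$ centered at the kernel of the given surface. By (\ref{kernel}), $R_\psi$ is a bounded holomorphic function of $(z,R)$ with values in each $C^p(\mathbb T^2)$.

For real $z$ and a large scale $n$, introduce
$$u^\flat=\sum_{|j|\le n/L}u_je_j,\qquad\psi^\flat=\mathrm{id}+u^\flat,\qquad v=\frac{u-u^\flat}{(\psi^\flat)'},\qquad\chi=(\psi^\flat)^{-1}\circ\psi,\qquad b=(\chi^{-1})'-1.$$
Write $\Lambda^\flat=\Lambda_0+R^\flat$ for $\Lambda_{\psi^\flat}$. Then $\langle b\rangle=0$, and the eigenfunctions of $\Lambda_\psi$ are $\varphi=\tilde\varphi\circ\chi$, where
\begin{equation}\label{flat}
\Lambda^\flat\tilde\varphi=\lambda(1+b)\tilde\varphi.
\end{equation}

\begin{lemma}\label{trunc}
{\rm a)} The part of $R^\flat$ with $\max(|m|,|l|)>n/10$ is $O_*(w_n^{10})$. So is the part of $1/(\psi^\flat)'$ with frequencies above $n/10$.

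{\rm b)} Both $v$ and $R^\flat-R_\psi$ are $O_*(w_n)$. Moreover,
$$\chi=\mathrm{id}+v+O_*(w_n^2),\qquad b=-v'+O_*(w_n^2),\qquad v_N=z_N+O_*(w_n^2)\quad(|N|\ge n/4).$$

{\rm c)} The derivative of $u$ with respect to $z_{-n}$ equals $(\psi^\flat)'e_{-n}+\hat u$, where $\hat u=O_*(w_n)$ has no frequencies below $n/2$.
\end{lemma}
\begin{proof}
a) Put $a=L\Phi(n/L)/(2n)$, which tends to zero as $n\to\infty$. By concavity, $a|j|\le\Phi(|j|)/2$ for $|j|\le n/L$. Hence $u^\flat$ and its first four derivatives are $O(\delta)$ in the strip $|\Im x|\le a$. So $R^\flat$ and $1/(\psi^\flat)'$ are holomorphic and bounded there. It remains to note that $e^{-an/10}\le w_n^{10}$.

b) All the assertions but the last follow from $u-u^\flat=O_*(w_n)$ and Taylor's formula. For the last one, write $v=z+f/(\psi^\flat)'$, where $f=u-u^\flat-(\psi^\flat)'z$. By (\ref{coord}), for $|N|\ge n/8$ the coefficient $f_N$ is a sum of terms $\pm ij\,u_jz_{N-j}$ with $|j|\ge n/(8L)$ and $|N-j|\ge|N|/2$. Thus this part of $f$ is $O_*(w_n^2)$. By a), the rest of $f$ contributes $O_*(w_n^{10})$ to $v_N$ for $|N|\ge n/4$.

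c) The derivative satisfies $\dot u=\dot u_0+P(\dot u,z)$, where $\dot u_0=e_{-n}+P(u,e_{-n})$. The function $\dot u_0$ has frequencies of modulus between $n/2$ and $2n$, and it differs from $(\psi^\flat)'e_{-n}$ by $O_*(w_n)$. By (\ref{weights}), $\|P(\dot u_0,z)\|=O(n^2)$. Hence $\dot u-\dot u_0$ has norm $O(n^2)$ in $\mathscr W$, and it has no frequencies below $Ln/2$. Therefore it is $O_*(w_n)$.
\end{proof}

\section{Prescription of the spectrum and proofs of the theorems}
\paragraph{Step 1. Dependence of the eigenvalues on $z$.} For $k,N\ge1$, put
$$T_{kN}=\frac{4kN(N-k)}{2k-N}\quad\text{if }N>k,\ N\ne2k,\qquad T_{kN}=0\quad\text{otherwise}.$$

\begin{lemma}\label{row}
For real $z$ with $\|z\|\le2\delta$ and all sufficiently large $k$,
\begin{gather*}
s_k=\sum_NT_{kN}|z_N|^2+Q_k+E_k,\qquad q_k^2=16k^2|z_{2k}|^2+E'_k,\\
Q_k=2k\sum_{|m|,|l|\le k/10}R^{(k)}_{ml}\,z_{k-m}\bar z_{k-l}.
\end{gather*}
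Here $R^{(k)}$ depends holomorphically on $R_\psi$, and $R^{(k)}_{ml}-(R_\psi)_{ml}=O(k^{-1}[m]^{-p}[l]^{-p})$ for every $p$. The remainders $E_k,E'_k$ and their first two Fr\'echet derivatives in $(z,R)$ are $O_*(w_k^3)$.
\end{lemma}
\begin{proof}
Use (\ref{flat}) with $n=k$. Let $\hat R$ be the part of $R^\flat$ with $|m|,|l|\le k/10$. By Lemma \ref{trunc} a), replacing $\Lambda^\flat$ with $\hat\Lambda=\Lambda_0+\hat R$ changes $s_k$ and $q_k$ by $O_*(w_k^{10})$. The number $k$ is a double eigenvalue of $\hat\Lambda$ with eigenfunctions $e_{\pm k}$, at distance $1$ from the rest of the spectrum. Let $\Pi$ be the projection onto this eigenspace and let $\mathcal G=(\hat\Lambda-k)^{-1}(I-\Pi)$.

Up to second order in $b$, the two numbers $k/\lambda$ are the eigenvalues of $I+\Pi b\Pi+k\Pi b\mathcal Gb\Pi$. The functions $s_k$ and $q_k^2$ are symmetric in the two eigenvalues, so they are holomorphic and bounded for $\|b\|_\infty<c/k$. Since $\Pi b\Pi$ has zero diagonal, Taylor's formula gives
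$$s_k=-2k(\mathcal Gbe_k,be_k)+|b_{2k}|^2+O_*(w_k^3),\qquad q_k^2=4|b_{2k}|^2+O_*(w_k^3).$$

Let $\mathcal G_0$ be the operator $\mathcal G$ for $\hat R=0$. Combining the frequencies $\pm N$, we obtain
$$-2k(\mathcal G_0be_k,be_k)+|b_{2k}|^2=-2k\sum_{N\ne0,-2k}\frac{|b_N|^2}{|k+N|-k}+|b_{2k}|^2=\sum_{N>k}T_{kN}\frac{|b_N|^2}{N^2}.$$
The matrix $\mathcal G-\mathcal G_0$ is supported in $|m|,|l|\le k/10$. On this block, $\|\mathcal G\|=O(1/k)$ and
$$\mathcal G-\mathcal G_0=-\mathcal G_0\hat R\mathcal G_0+\mathcal G_0\hat R\mathcal G\hat R\mathcal G_0.$$
Define $R^{(k)}_{ml}=-(k-m)(k-l)(\mathcal G-\mathcal G_0)_{ml}$, with $\hat R$ now taken from $R_\psi$ instead of $R^\flat$. The last identity gives the stated estimate of $R^{(k)}$. By Lemma \ref{trunc} b), this replacement and the substitution of $-iNz_N$ for $b_N$, $|N|\ge k/4$, cause errors $O_*(w_k^3)$. This proves the expansions.

It remains to estimate the derivatives. Replace $\bar z_N$ by $z_{-N}$. By (\ref{pairs}) and the Riesz projection on the circle $|\lambda-k|=1/2$, the remainders extend holomorphically to complex balls of a fixed radius about the real points, and they are $O_*(1)$ there. Our estimates also hold for real $z$ with $\|z\|\le3\delta$.

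If $f$ is holomorphic in the unit disk, $|f|\le K$, and $|f|\le\epsilon\le K$ on $(-1,1)$, then the two-constants theorem gives $|f(\zeta)|\le\epsilon(K/\epsilon)^{C|\zeta|}$ for $|\zeta|\le1/2$. In our case $\log(K/\epsilon)=O(k)$, so $f=O(\epsilon)$ for $|\zeta|\le1/k$. Cauchy's estimates along real directions complete the proof.
\end{proof}

All these derivatives in $z$ are given by absolutely convergent series in the coordinates $\dot z_N$. Indeed, truncations of $\dot z\in\mathscr W$ produce variations $\dot u$ that converge in $C^\infty$.

The next lemma describes the effect of a high frequency on the low eigenvalues. Put
$$S_k=\lambda_{2k-1}\varphi_{2k-1}^2+\lambda_{2k}\varphi_{2k}^2-2k,\qquad\Delta_k=\lambda_{2k}\varphi_{2k}^2-\lambda_{2k-1}\varphi_{2k-1}^2.$$
In each $C^p$ norm, $S_k$ decays rapidly and $\Delta_k$ grows at most polynomially. Moreover,
\begin{equation}\label{diag}
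\sum_kS_k(x)=R_\psi(x,x).
\end{equation}

\begin{lemma}\label{col}
Suppose that the spectrum of $\Lambda_\psi$ is simple. Then, for large $N$ and $k\le N/20$,
\begin{align*}
\partial s_k/\partial\bar z_N&=T_{kN}z_N-2N\sum_{|\nu|\le N/2}(S_k)_\nu z_{N-\nu}+O(k^{-2}w_N),\\
\partial q_k/\partial\bar z_N&=-2N\sum_{|\nu|\le N/2}(\Delta_k)_\nu z_{N-\nu}+O(k^Aw_N).
\end{align*}
\end{lemma}
\begin{proof}
Use (\ref{flat}) with $n=N$ for either eigenvalue $\lambda\le N/10$ of the pair. For $|m|>N/5$, Lemma \ref{trunc} a) gives
$$\tilde\varphi_m=\frac{\lambda(b\tilde\varphi)_m}{|m|-\lambda}+O_*(w_N^{10}).$$
Thus the part of $\tilde\varphi$ with frequencies above $N/5$ is $O_*(w_N)$. The square of the remaining part has no frequencies above $2N/5$. Also, $\tilde\varphi=\varphi+O_*(w_N)$. Consequently,
$$(\tilde\varphi^2)_N=2\lambda\sum_{|m|,|l|\le N/5}\frac{\varphi_m\varphi_l\,b_{N-m-l}}{N-m-\lambda}+O_*(w_N^2),$$
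where in this proof $\varphi_m$ denotes a Fourier coefficient of $\varphi$.

Put $F=(\tilde\varphi^2)'/(\psi^\flat)'$. Its part with frequencies at least $N/2$ is $O_*(w_N)$. Formula (\ref{var}) reads $(\log\lambda)^{\textstyle\cdot}=-\langle\dot u\cdot F\circ\chi\rangle$, and $F\circ\chi=F+vF'+O_*(w_N^2)$. Lemma \ref{trunc} c) now yields
$$\frac{\partial\log\lambda}{\partial\bar z_N}=-iN(\tilde\varphi^2)_N-\big(v\,(\psi^\flat)'F'\big)_N+O_*(w_N^2).$$
By Lemma \ref{trunc} b) and (\ref{weights}), the second term equals $\ell(\varphi^2)+O_*(w_N^2)$. Here $\ell$ is a linear functional, independent of $\varphi$, with $|\ell(f)|\le Cw_N\|f'\|_{C^4}$. Therefore
$$\frac{\partial\log\lambda}{\partial\bar z_N}=-2N\lambda\sum_{|m|,|l|\le N/5}\varphi_m\varphi_l\,z_{N-m-l}\Big(1+\frac{\lambda-l}{N-m-\lambda}\Big)+\ell(\varphi^2)+O_*(w_N^2).$$
The fraction is $O((k+|l|)/N)$, so subtracting the formulas for the two eigenvalues gives the second assertion.

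Now add the two formulas and use (\ref{pairs}). The free pair, that is, $\lambda=k$ with the kernel $2\cos k(x-y)$, contributes
$$-2Nk\Big(\frac N{N-2k}+1\Big)z_N=T_{kN}z_N.$$
The deviation from the free pair decays rapidly in $k,m,l$. Its contribution through the summand $1$ is the sum involving $S_k$. Its contributions through the fraction and through $\ell$ are $O(k^{-2}w_N)$.
\end{proof}

\paragraph{Step 2. Choice of the metric and the spectral map.} Fix an irrational number $\omega$ and start with the real sequence
\begin{equation}\label{base}
z^\circ_N=\delta w_Ne^{i\pi\omega N^2}\qquad(N\ge1).
\end{equation}
By Lemma \ref{row}, $q_k\asymp kw_{2k}$ for large $k$, uniformly for $\|z-z^\circ\|\le\delta/2$. So only finitely many eigenvalues can be multiple.

They can be split by the usual genericity argument \cite{U}. Let $\varphi_i,\varphi_j$ belong to the same eigenvalue. The functions $\varphi_i^2-\varphi_j^2$ and $\varphi_i\varphi_j$ have zero mean and cannot both vanish. Hence the matrix after (\ref{var}) is not scalar for some $V$. Modulo constants, the fields $V=\dot u/\psi'$ arising from finitely supported $\dot z$ are dense in $C^\infty$. After finitely many small changes of finitely many $z^\circ_N$, the spectrum is therefore simple, and (\ref{base}) still holds for $N\ge N_1$. We fix this $z^\circ$ and write $\psi^\circ$, $s_k^\circ$, $q_k^\circ$ and $R^\circ=R_{\psi^\circ}$ for the corresponding objects.

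The function $\rho(x)=R^\circ(x,x)$ is not constant. Indeed, by (\ref{kernel}),
$$R_\psi(x,x)=-\tfrac13\{\psi,x\}-\tfrac16(\psi'^2-1)+\psi'^2R(\psi,\psi),$$
where $\{\psi,x\}$ is the Schwarzian derivative. If $\rho$ were constant, then $\psi^\circ$ would solve an analytic differential equation and would be analytic. The function $v$ would then be exponentially small in $n$, contrary to $v_n=z_n^\circ+O_*(w_n^2)$.

Parametrize nearby real sequences by $\xi=(y,r,\vartheta)$, where
$$z_N=z_N^\circ+y_N\quad(1\le N<N_1),\qquad z_N=(|z^\circ_N|^2+r_N)^{1/2}e^{i(\pi\omega N^2+\vartheta_N)}\quad(N\ge N_1).$$
Here $y_N\in\mathbb C$ and $r_N,\vartheta_N\in\mathbb R$. Let $X$ be the Banach space with the norm
$$\|\xi\|=|y|+\sup_N|\vartheta_N|+\sup_{N\text{ even}}\frac{|r_N|}{w_N^{9/4}}+\sup_{N\text{ odd}}\frac{N|r_N|}{w_N^2}+\sup_k\frac1{kw_k^2}\Big|\sum_{N\text{ odd}}T_{kN}r_N\Big|.$$
It contains all finitely supported variations. Let $Y$ be the space of pairs of real sequences $(\sigma,\sigma')$ with the norm
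$$\sup_k\frac{|\sigma_k|}{kw_k^2}+\sup_k\frac{|\sigma'_k|}{k^2w_{2k}^{9/4}}.$$
Define the {\it spectral map} by
$$\mathscr F(\xi,R')=\big(s_k-s_k^\circ,\ q_k^2-(q_k^\circ)^2\big)_{k\ge1},$$
where the eigenvalues are computed with $R'\in\mathscr R_\tau$ in place of $R$.

This is a $C^1$ map from a neighborhood of $(0,R)$ into $Y$. For the finitely many small $k$, this follows from the simplicity of the spectrum. For large $k$, use Lemma \ref{row}. The terms $\sum_NT_{kN}r_N$ and $16k^2r_{2k}$ are bounded linear maps by the choice of $X$. By (\ref{weights}), the functions $Q_k/(kw_k^2)$ are holomorphic and uniformly bounded. The remainders have uniformly bounded second derivatives after division by the weights of $Y$.

\begin{prop}\label{onto}
The range of $\mathscr L=\partial_\xi\mathscr F(0,R)$ is $\{(\sigma,\sigma')\in Y\ |\ \sum_k\sigma_k=0\}$.
\end{prop}

The range lies in this hyperplane because $\sum_ks_k$ does not depend on $\psi$. The opposite inclusion is proved in Steps 3 and 4, where all derivatives are taken at $z^\circ$.

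\paragraph{Step 3. The range has finite codimension.} We construct variations that essentially change a single $s_k$. The moduli of the odd coefficients produce every localized change with zero sum.

\begin{lemma}\label{hilb}
Let $(f_l)_{l\in\mathbb Z}$ be real, with $|f_l|\le C[l]^{-5}$ and $\sum f_l=0$. For large $k$ there are numbers $r_N=O(k^{-3}[N-2k]^{-2})$, supported on the odd $N\in[k,3k]$, such that
$$\sum_NT_{jN}r_N=f_{j-k}+O\big(k^{-1/2}[j-k]^{-1}\big)\qquad(1\le j\le3k).$$
The sum vanishes for $j>3k$.
\end{lemma}
\begin{proof}
The matrix $\big((2l-2i-1)^{-1}\big)_{l,i\in\mathbb Z}$ is $\pi/2$ times a unitary operator on $\ell_2$. Hence the numbers $a_i=4\pi^{-2}\sum_lf_l/(2l-2i-1)$ solve
$$\sum_i\frac{a_i}{2l-2i-1}=f_l.$$
Since $\sum f_l=0$, we have $a_i=O([i]^{-2})$. The Fourier series of $a$ and $f$ are continuous and have proportional moduli, so $\sum a_i=0$.

Discard the terms with $|i|>k/3$, and change $a_0$ by $O(1/k)$ to keep the sum zero. This changes the left-hand side above by $O(k^{-1}[l]^{-1}\log k)$ for $|l|\le2k$. Put $r_N=a_i/N^3$ for $N=2(k+i)+1$. For odd $N$,
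$$\frac{T_{jN}}{N^3}-\frac1{2j-N}=\begin{cases}-(2j-N)/N^2,&j\le N,\\-1/(2j-N),&j\ge N.\end{cases}$$
For $j\le3k$, the right-hand side is a Lipschitz function of $N\in[k,3k]$ with constant $O(k^{-2})$. Since $\sum a_i=0$, its contribution is $O(k^{-2}\sum|ia_i|)=O(k^{-2}\log k)$.
\end{proof}

The missing nonzero sum is supplied by the phases. Put
$$\omega^N_\nu=e^{i\pi\omega(\nu^2-2N\nu)},\qquad\kappa^N_l=\sum_\nu R^\circ_{l+\nu,l}\,\omega^N_\nu=O([l]^{-\infty}).$$
Then $z^\circ_{N-\nu}/z^\circ_N=\omega^N_\nu w_{N-\nu}/w_N$. Differentiate $Q_k$ with the matrix $R^{(k)}$ frozen. By (\ref{weights}) and Lemma \ref{row},
\begin{equation}\label{dQ}
\frac1{2Nz^\circ_N}\frac{\partial Q_k}{\partial\bar z_N}=\kappa^N_{k-N}+O\big(N^{-1/2}[k-N]^{-5}\big),
\end{equation}
and the left-hand side vanishes for $k>2N$. By Lemma \ref{trunc} c) and (\ref{weights}), the dependence of $R^{(k)}$ on $z_N$ adds $O(N^Akw_k^2)$ to $\partial Q_k/\partial\bar z_N$.

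For a real smooth function $f$, define $f^\natural(x)=\sum_\nu f_\nu\sin(\pi\omega\nu^2)e^{-i\nu x}$. Since $\omega$ is irrational, $f^\natural=0$ if and only if $f$ is constant. We have
\begin{equation}\label{natural}
\Im\sum_\nu f_\nu\omega^N_\nu=f^\natural(2\pi\omega N),\qquad\Im\sum_l\kappa^N_l=\rho^\natural(2\pi\omega N).
\end{equation}
Now $\rho^\natural\ne0$, and the rotation of $\mathbb T$ by $4\pi\omega$ is minimal. So for each large $k$ we can choose an odd $N=N(k)$ with $|N-k|\le C$ and $|\rho^\natural(2\pi\omega N)|\ge1/C$. The sequence
\begin{equation}\label{fk}
f^k_l=\delta_{l0}-\frac{\Im\kappa^N_{k+l-N}}{\rho^\natural(2\pi\omega N)}
\end{equation}
satisfies the assumptions of Lemma \ref{hilb}, uniformly in $k$. Let $\xi^k\in X$ consist of the corresponding numbers $r$ and the single phase
$$\vartheta_N=\big(4N|z_N^\circ|^2\rho^\natural(2\pi\omega N)\big)^{-1}.$$
By (\ref{dQ}), this phase changes $Q_j$, with $R^{(j)}$ frozen, by $\delta_{jk}-f^k_{j-k}+O(k^{-1/2}[j-k]^{-5})$. Together with the change of $\sum_NT_{jN}|z_N|^2$, this gives
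\begin{equation}\label{unit}
\delta_{jk}+O\big(k^{-1/2}[j-k]^{-1}\big)\quad\text{for }j\le3k,\qquad 0\quad\text{for }j>3k.
\end{equation}

Define $\mathscr S(\sigma,\sigma')$ as the sum of $\sum_k\sigma_k\xi^k$ and the variation $r_{2k}=\sigma'_k/(16k^2)$, using only large $k$. For $(\sigma,\sigma')$ in the unit ball of $Y$, the resulting phases are bounded, and $|r_N|\le N^{-2+o(1)}w_N^2$ for odd $N$. Furthermore,
$$\sum_{k\ge j/3}kw_k^2[j-k]^{-5}=O(jw_j^2),\qquad\sum_{k\ge j/3}kw_k^2\cdot k^{-1/2}[j-k]^{-1}=o(jw_j^2).$$
Thus $\mathscr S:Y\to X$ is bounded. By (\ref{unit}) and Lemma \ref{row}, $\mathscr L\mathscr S=I+\mathscr K$, where $\mathscr K$ consists of terms of two kinds.

In the terms of the first kind, the norm of the $j$-th row, divided by the corresponding weight of $Y$, tends to zero. These terms come from the errors in (\ref{unit}), from $E_j$ and $E'_j$, from the effect of the even $r_N$ on $\sum_NT_{jN}|z_N|^2$, and from the effect of all $r_N$ on $Q_j$ with $R^{(j)}$ frozen. We include here the finitely many small $j$.

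The term of the second kind comes from the dependence of $R^{(j)}$ on $z$. The coordinates $z_N$ with $N>n$ contribute $O(\sum_{N>n}N^Aw_N)$ to its norm.

Hence $\mathscr K$ is a norm limit of finite-rank operators whose coefficients are absolutely convergent series in $\sigma_k,\sigma'_k$. It follows that the range of $\mathscr L$ is closed and has finite codimension. A functional $\gamma\in Y^*$ that annihilates this range satisfies $\gamma=-\gamma\mathscr K$, so it is also given by an absolutely convergent series. Denote the finite-dimensional space of these functionals by $\mathscr C$.

\paragraph{Step 4. Determination of the cokernel.} Write $\gamma\in\mathscr C$ as $\sum_k(c_k\sigma_k+d'_k\sigma'_k)$, and put
$$d_k=2q_k^\circ d'_k,\qquad\gamma_{2k}=c_k+d_k,\qquad\gamma_{2k-1}=c_k-d_k.$$
We identify $\gamma$ with the sequence $(\gamma_j)$. The constant sequence $\mathbf 1$ belongs to $\mathscr C$, and we must show that it spans $\mathscr C$. For every large $N$,
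\begin{equation}\label{rel}
\sum_k\Big(c_k\frac{\partial s_k}{\partial\bar z_N}+d_k\frac{\partial q_k}{\partial\bar z_N}\Big)=0.
\end{equation}

{\it a) The basic identity.} Put
\begin{gather*}
m_k=|c_k|+|d_k|w_k^{-1/2},\qquad m^*(n)=\max_{k\le n}m_k,\\
\Theta_N=N^Aw_N^{-3/2}\sum_{k>20N}m_kkw_k^2,\qquad G^N=\sum_{k\le N/20}(c_kS_k+d_k\Delta_k),
\end{gather*}
where $A$ is a sufficiently large constant. Since $\gamma\in Y^*$, we have $\sum m_kkw_k^2<\infty$. Also, $\|G^N\|_{C^p}\le C_p\sum_{k\le N/20}k^{-2}m_k$.

Let $N$ be odd. Divide (\ref{rel}) by $2Nz_N^\circ$ and split the sum into three ranges.
\begin{itemize}
\item For $k\le N/20$, use Lemma \ref{col} and (\ref{weights}).
\item For $N/20<k\le20N$, use Lemma \ref{row} and (\ref{dQ}). In this range $\partial E_k/\partial\bar z_N$ and the contribution of $R^{(k)}$ are $O_*(w_N^2)$. Since $N\ne2k$, we also have $\partial q_k/\partial\bar z_N=O_*(w_N)$.
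\item For $k>20N$, Lemma \ref{row} gives $\partial s_k/\partial\bar z_N=O(N^Akw_k^2)+O_*(w_k^3)/w_N$ and $\partial q_k/\partial\bar z_N=O_*(w_k^2)/w_N$. Since $k^Aw_k\le N^Aw_N$, this range contributes $O(\Theta_N)$.
\end{itemize}
We obtain
\begin{equation}\label{key}
\frac1{2N}\sum_{k<N}c_kT_{kN}+\sum_{k\le20N}c_k\kappa^N_{k-N}-\sum_\nu(G^N)_\nu\omega^N_\nu=O\big(N^{-1/2}m^*(20N)+\Theta_N\big).
\end{equation}
For $N=2k$, relation (\ref{rel}) contains the additional term $16k^2d'_kz_N^\circ$. The same bounds for all the other terms give
\begin{equation}\label{dk}
|d_k|\le O_*(w_k)\big(m^*(40k)+\Theta_{2k}\big).
\end{equation}

{\it b) Boundedness of $\gamma$.} The real part of (\ref{key}) gives
\begin{equation}\label{real}
\sum_jc_jT_{jN}=O\big(N(m^*(20N)+\Theta_N)\big)\qquad(N\text{ odd}).
\end{equation}
Multiply this by the numbers $r_N$ of Lemma \ref{hilb} and sum over $N$. For any $f$ as in that lemma, we get
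\begin{equation}\label{zero}
\sum_{j\le3k}f_{j-k}c_j=O\Big(k^{-1/3}m^*(60k)+\max_{k\le N\le3k}\Theta_N\Big).
\end{equation}
Apply (\ref{zero}) to the sequence (\ref{fk}), and estimate the sum involving $\Im\kappa^{N(k)}$ by the imaginary part of (\ref{key}). Together with (\ref{dk}), this shows that, for large $k$,
$$m_k\le C\Big(\sum_{j\le k}j^{-2}m_j+k^{-1/3}m^*(60k)+\max_{N\le3k}\Theta_N\Big).$$
Take the maximum over $k\le n$. The terms with large $j$, and those with large $k\le n/60$, are small multiples of $m^*(n)$ and can be absorbed. Hence
\begin{equation}\label{iter}
m^*(n)\le C+Cn^{-1/3}m^*(60n)+C\max_{N\le3n}\Theta_N.
\end{equation}

Suppose that $\Theta_N=O(w_N^{-\alpha})$ for some $\alpha\ge0$. Then $\mu(n)=m^*(n)w_n^\alpha$ satisfies $\mu(n)\le C+n^{-1/4}\mu(60n)$ for large $n$, and a priori $\mu(n)=O(w_n^{-2})$. After $i$ iterations, the last term is at most $\exp(-ci^2+O((i+\log n)^{3/2}))$, which tends to zero as $i\to\infty$. Thus $m_k=O(w_k^{-\alpha})$. If $\alpha<2$, this in turn implies $\Theta_N=O_*(w_N^{1/2-\alpha})$.

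Initially $\Theta_N=O_*(w_N^{-3/2})$. So we can take successively $\alpha=1.6,\ 1.2,\ 0.8,\ 0.4,\ 0$. We conclude that $m_k$ is bounded. Then $\Theta_N$ and $d_k$ decay rapidly, and $G^N$ converges in $C^\infty$ to
$$G=\sum_k(c_kS_k+d_k\Delta_k).$$

{\it c) Multiplication by the eigenvalues.} Formula (\ref{zero}) with $f_l=\delta_{l1}-\delta_{l0}$ shows that $c_{k+1}-c_k\to0$. By (\ref{natural}), the imaginary part of (\ref{key}) now becomes
$$c_N\rho^\natural(2\pi\omega N)-G^\natural(2\pi\omega N)\to0\qquad(N\to\infty,\ N\text{ odd}).$$
Let $c_\infty$ be a limit point of $(c_k)$. Choose odd $N_i\to\infty$ with $c_{N_i}\to c_\infty$ and $2\pi\omega N_i\to x_0$ in $\mathbb T$. Replacing $N_i$ by $N_i+2l$, we see that $G^\natural=c_\infty\rho^\natural$ at all the points $x_0+4\pi\omega l$, $l\in\mathbb Z$, and hence everywhere. Since $\rho^\natural\ne0$, the limit point is unique. Thus $\gamma_j\to c_\infty$, and $G-c_\infty\rho$ is constant.

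Put $\gamma'_j=\lambda_j(\gamma_j-c_\infty)$. By (\ref{diag}), subtracting the mean value from $G-c_\infty\rho$ gives
\begin{equation}\label{squares}
\sum_k\ \sum_{j=2k-1,2k}\gamma'_j(\varphi_j^2-1)=0,
\end{equation}
with convergence in $C^\infty$. The sequence $\gamma'$ grows at most linearly, so it defines an element of $Y^*$. By (\ref{var}) and (\ref{squares}), it annihilates the range of $\mathscr L$. We have proved that
\begin{equation}\label{inv}
\gamma\in\mathscr C\quad\Longrightarrow\quad\gamma'=\big(\lambda_j(\gamma_j-c_\infty)\big)_j\in\mathscr C.
\end{equation}

{\it d) Conclusion.} Let $c'_\infty$ be the limit of $\gamma'$. Applying (\ref{inv}) once more and using b), we obtain $c_k-c_\infty=c'_\infty/k+O(k^{-2})$. For odd $N$,
$$\sum_{k<N}\frac{T_{kN}}k=4N\sum_{k=1}^{N-1}\Big(\frac{N/2}{2k-N}-\frac12\Big)=-2N(N-1),\qquad\sum_{k<N}\frac{|T_{kN}|}{k^2}=O(N\log N).$$
On the other hand, (\ref{real}) applied to $\gamma-c_\infty\mathbf 1$ gives $\sum_k(c_k-c_\infty)T_{kN}=O(N)$. Hence $c'_\infty=0$.

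Therefore the finite-dimensional space $\mathscr C_0=\{\gamma\in\mathscr C\ |\ c_\infty=0\}$ is invariant under multiplication by $(\lambda_j)$. If $\mathscr C_0\ne0$, this multiplication has an eigenvector in the complexification of $\mathscr C_0$. Since the $\lambda_j$ are distinct, the eigenvector has a single nonzero entry, with some index $j\ge1$, and it may be taken real. Then (\ref{squares}) gives $\varphi_j^2\equiv1$, which is impossible for a continuous real function with zero mean. So $\mathscr C=\mathbb R\mathbf 1$, and Proposition \ref{onto} follows from the Hahn--Banach theorem. \qed

\subsection*{From the spectral map to the moduli space}
\paragraph{Proof of Theorem \ref{local}.} We may assume that $|\Gamma|=2\pi$. Choose a collar of $M$ away from $o$. Approximate the arc length parameter of $g$ in $C^\infty$ by a parameter $\theta$ that depends analytically on the angle in the collar. By (\ref{kernel}) and Lemma \ref{collar}, the kernel $R$ in the parameter $\theta$ belongs to $\mathscr R_\tau$ for some $\tau>0$. Make the same analytic change of parameter in the collars of nearby surfaces. Then the kernels $R'$ of the surfaces $\varepsilon$-close to $M$ tend to $R$ in $\mathscr R_\tau$ as $\varepsilon\to0$.

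Construct $\psi^\circ$ as in Step 2. It tends to the identity in $C^\infty$ as $\delta\to0$. So there is a conformal metric $\tilde g$, as close to $g$ as required, whose DN map is $\Lambda_{\psi^\circ}$.

Omit the component $\sigma_1$ from $\mathscr F$. By Proposition \ref{onto}, the partial derivative of the resulting map in $\xi$ is surjective. Graves' theorem \cite{Gr}, applied with the parameter $R'$, shows that for every $R'$ sufficiently close to $R$ there is a small $\xi\in X$ with
$$s_k=s_k^\circ\quad(k\ge2),\qquad q_k=q_k^\circ\quad(k\ge1).$$
If $R'$ comes from a surface $M'$ with $\D(M')=\D(M)$, then $\sum s_k=\sum s_k^\circ$, so $s_1=s_1^\circ$ as well. Hence all the eigenvalues coincide. The corresponding smooth diffeomorphism $\psi$ defines a length element on $\partial M'$, and any conformal metric on $M'$ inducing it has the required spectrum. \qed

\paragraph{Proof of Theorem \ref{global}.} The spectrum determines $\D$, so linked surfaces have equal determinants. For the converse, we first study the level sets of $\D$.

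Represent a surface $\Sigma$ of genus $\mathfrak g\ge1$ as a disk with $2\mathfrak g$ bands, and attach the cylinder $\Gamma\times[0,\infty)$. Choose a smooth family of subsurfaces $\Sigma_\eta$, $\eta>0$, such that $\Sigma_\eta\subset\operatorname{int}\Sigma_{\eta'}$ for $\eta<\eta'$ and
$$\Sigma_\eta=\Sigma\cup(\Gamma\times[0,\eta-1])\qquad(\eta\ge1).$$
As $\eta\to0$, let the bands of $\Sigma_\eta$ have width $O(\eta)$ and length bounded below. Take any metric on the extended surface that is a product metric far out on the cylinder. We claim that $\D(\Sigma_\eta)$ decreases continuously and strictly from $\infty$ to $1$.

Continuity and the limit $1$ as $\eta\to\infty$ follow from Lemma \ref{collar}. The Gram matrix in (\ref{gram}) is the quadratic form giving the least energy of a closed 1-form that vanishes along the boundary and has prescribed periods. The extension by zero of a nonzero minimizer is admissible on a larger $\Sigma_{\eta'}$, and it is not harmonic there. So the Gram matrix decreases strictly. Finally, the integrals of such a form across the $2\mathfrak g$ bands determine its periods. Hence its energy is at least $c/\eta$ times the squared norm of the period vector, and $\D(\Sigma_\eta)\to\infty$ as $\eta\to0$. This proves the claim. In particular, $\D=1$ only for the disk, which has a single conformal class.

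Let $M,M'$ have the same genus $\mathfrak g\ge1$ and the same determinant $\D_0$. Represent them by metrics $g_0,g_1$ on $\Sigma$. Extend both metrics so that they equal the same product metric far out, and put $g_t=(1-t)g_0+tg_1$. For each $t\in[0,1]$ there is a unique $\eta(t)$ with $\D(\Sigma_{\eta(t)},g_t)=\D_0$. By strict monotonicity, $\eta(t)$ is continuous and $\eta(0)=\eta(1)=1$. We have obtained a path from $M$ to $M'$ in the level set of $\D$. By Theorem \ref{local}, each surface on this path is linked to all sufficiently close ones. Since $[0,1]$ is connected, $M$ and $M'$ are joined by a finite chain in genus $\mathfrak g$.

It remains to link $M=(\Sigma_1,g_0)$ to a surface of genus $\mathfrak g+1$. Let $\Sigma_{\eta,i}$ be obtained from $\Sigma_\eta$ by attaching a handle inside $B_{1/i}$. By Lemma \ref{collar} b), $\D(\Sigma_{\eta,i})\to\D(\Sigma_\eta)$ for each $\eta$ near $1$. Strict monotonicity and the intermediate value theorem give $\eta_i\to1$ such that $\D(\Sigma_{\eta_i,i})=\D(M)$. These surfaces are $\varepsilon_i$-close to $M$ with $\varepsilon_i\to0$, so they are linked to $M$ for large $i$. Repeating this step, we reduce the case of different genera to the case already treated. \qed

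\end{document}
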